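# Arenas with Generalized Moves and the Neutral Letter Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohlmann characterized positionality in games on graphs by well-ordered monotone universal graphs, assuming that the objective has a neutral letter. His Neutral Letter Conjecture states that adding such a letter always preserves positionality. It was known for ω-regular objectives. We prove it for all objectives and all quantitative valuations. Instead of arenas with neutral edges we consider arenas with generalized moves, which are disjunctions of conjunctions of edges. We reduce them to ordinary arenas using a cyclic counter, and then remove the counter by a majority vote. The proof also applies to finite arenas and to strategies with arena-independent memory. As a consequence, the characterization by universal graphs holds unconditionally.

## 1 Introduction

*Positional strategies.* Games of infinite duration on edge-coloured graphs are the standard model of reactive synthesis. An objective is *positional* if in every arena, finite or infinite, Player 0 can play optimally by fixing one edge at each of her vertices. Parity objectives are the main example [EJ91]. Positionality for both players at once has long been well understood [GZ05, CN06]. In synthesis, however, only the strategy of Player 0 is implemented, and this one-sided notion is harder to analyse.

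*Rankings and universal graphs.* The usual way to obtain a positional strategy is to rank the vertices in a well-ordered domain and to follow the least rank. Ohlmann [Ohl23] formalized such domains as well-ordered monotone universal graphs and showed that their existence implies positionality. He proved the converse for objectives with a *neutral letter*, a colour that can be inserted and deleted without affecting the outcome. Later work on memory [CO25a, CO25b], on $\Sigma^0_2$ objectives [OS26] and on lexicographic products [COSW26] assumes such a letter or builds it into the definition of a game.

*The Neutral Letter Conjecture.* Ohlmann conjectured that the assumption costs nothing: a positional objective remains positional when a neutral letter is added. In [COSW26] this is named as one of two major open problems of the area. Three lines of work bear on it. The first restricts the objectives. Casares and Ohlmann proved the conjecture for ω-regular objectives [CO24], which to our knowledge is the best previous general result. Their later treatment of Boolean combinations of $\Sigma^0_2$ sets does not recover this closure property [CO25b]. The second line examines likely counterexamples, such as ω-Büchi and min-parity with infinitely many priorities, and constructs universal graphs for them [COSW26]. The third concerns memory that reads edges, for which the analogous statement is false [Cas22, CO25a].

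*Avoiding degeneralization.* Our approach resembles the treatment of generalized Rabin pairs by Chatterjee, Gaiser and Křetínský [CGK13]. An acceptance condition in disjunctive normal form can be *degeneralized* into a Rabin condition by a product with cyclic counters. They showed that one does better by keeping the normal form as a primitive, and they solved the resulting games by a ranking on pairs of a vertex and a counter value. A similar normal form appears in arenas. A stretch of neutral edges amounts to a single choice in disjunctive normal form. A cyclic counter reduces such choices to ordinary ones, and the main task is to show that the counter is unnecessary.

*Our results.* We make no assumption of prefix-independence, determinacy or topological complexity.

1. We introduce arenas with *generalized moves*, in which Player 0 picks a set of edges and Player 1 picks an edge from that set. Positionality on ordinary arenas implies positionality on these arenas (Theorem 11).

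2. We prove the Neutral Letter Conjecture for every valuation over every set of colours (Theorem 15). More generally, any memory structure that reads colours and suffices for a valuation still suffices after a neutral letter is added. For finitely many colours and memory states, the same holds when both hypothesis and conclusion are restricted to finite arenas.

3. We deduce that a valuation is positional if and only if it has well-ordered monotone universal graphs, and likewise for any memory structure (Theorem 18).

The passage from generalized moves to well-orders (Lemma 14) adapts Ohlmann's structuration argument [Ohl23, CO25a]. The new step is Theorem 11.

## 2 Preliminaries

This section fixes the notions of game, memory and neutral letter, and then introduces generalized moves and their degeneralization. We work in ZFC.

### 2.1 Games and valuations

Fix a nonempty set $C$ of colours. A *graph* is a pair $(V,E)$ with $E\subseteq V\times C\times V$ in which every vertex has an outgoing edge. We write $v\xrightarrow{c}w$ for the edge $(v,c,w)$. A vertex counts as a path of length zero, and $hg$ denotes the concatenation of paths. A *play* is an infinite path.

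**Definition 1 (Arena and strategy).** An *ordinary arena* is a graph with a partition $(V_0,V_1)$ of its vertices. The *moves* at $v\in V_0$ are the singletons $\{e\}$, where $e$ leaves $v$. The only move at $v\in V_1$ is the set of all edges leaving $v$. We write $M(v)$ for the set of moves at $v$.

A *strategy* $s$ maps every finite path to a move at its last vertex. A path *conforms* to $s$ if $e\in s(h)$ for each of its prefixes $he$, where $e$ is an edge.

Thus in each round Player 0 picks a move and Player 1 picks an edge from it. A strategy is *positional on* $I\subseteq V$ if, on paths ending in $I$, it depends only on the last vertex. It is *positional* if this holds for $I=V$. It is *finite-state* if there are only finitely many functions $g\mapsto s(hg)$ as $h$ ranges over the finite paths.

**Definition 2 (Valuation).** A *valuation* is a map $\mathrm{val}$ from $C^\omega$ to a complete linear order. The value of a play is the value of its sequence of colours. We write $\mathrm{val}(s,v)$ for the supremum of the values of the plays from $v$ that conform to $s$. A strategy $s$ is *optimal from* $v$ if $\mathrm{val}(s,v)\le\mathrm{val}(s',v)$ for all strategies $s'$. It is *optimal* if it is optimal from every vertex.

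An *objective* $W\subseteq C^\omega$ is identified with the valuation that is $0$ on $W$ and $1$ elsewhere.

**Definition 3 (Memory).** A *memory structure* is a set $B$ with an element $b_0$ and a map $\delta:B\times C\to B$. A *$B$-strategy* is given by moves $\sigma(v,b)\in M(v)$. After a path ending in $v$ it plays $\sigma(v,b)$, where $b$ is reached from $b_0$ by reading the colours of the path. We say that $B$ *suffices* for $\mathrm{val}$ on a class of arenas if every arena in the class has an optimal $B$-strategy. A valuation is *positional* if the one-element structure suffices on ordinary arenas.

This is chromatic, arena-independent memory in the sense of [Kop08, BLO+22]. A reader interested only in the conjecture may take $|B|=1$ throughout.

**Example 4.** Consider a disjunction of $k$ generalized Rabin pairs, where the $i$th pair has $\ell_i$ Büchi sets. The strategies of [CGK13] use the structure $B=\prod_{i=1}^k\{1,\dots,\ell_i\}$. Its $i$th component advances cyclically whenever the awaited Büchi set is seen.

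### 2.2 Neutral letters

**Definition 5 (Neutral extension [Ohl23]).** Let $\varepsilon\notin C$. For $z\in(C\cup\{\varepsilon\})^\omega$, let $u$ be obtained from $z$ by deleting every $\varepsilon$. Set
$$
\mathrm{val}^\varepsilon(z)=
\begin{cases}
\mathrm{val}(u)&\text{if $u$ is infinite,}\\
\inf_{y\in C^\omega}\mathrm{val}(uy)&\text{if $u$ is finite.}
\end{cases}
$$
Memory structures are extended by $\delta(b,\varepsilon)=b$.

The Neutral Letter Conjecture states that $\mathrm{val}^\varepsilon$ is positional whenever $\mathrm{val}$ is. The following example from [CO25a] shows that neutral edges can make games harder.

**Example 6.** Let $|C|\ge3$, and let $W$ require that consecutive colours differ. In an ordinary arena, one bit of memory is enough if it may read edges. At each vertex Player 0 keeps two safe edges of different colours, when they exist, and the incoming edge tells her which to take.

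Now allow $\varepsilon$. From a vertex $x\in V_0$, draw an $\varepsilon$-edge to a vertex $y_c\in V_1$ for each $c\in C$. From $y_c$, draw an edge back to $x$ in every colour of $C\setminus\{c\}$. After colour $c$, Player 0 must go to $y_c$. She therefore needs $|C|$ memory states.

### 2.3 Arenas with generalized moves

In Example 6, the neutral edges let both players choose before a single colour is produced. We make this a primitive.

**Definition 7 (Generalized arena).** A *generalized arena* is a graph together with, for each vertex $v$, a nonempty family $M(v)$ of nonempty sets of edges leaving $v$.

All notions of Section 2.1 apply unchanged. An edge need not belong to any move, so moves can be deleted without changing the graph. The arena of Example 6 corresponds to one vertex with a loop of each colour, whose moves are the sets of all loops but one.

It is convenient to store the memory in the vertices. A graph or arena is *labelled* if it comes with a map $\beta:V\to B$ such that $\beta(w)=\delta(\beta(v),c)$ for every edge $v\xrightarrow{c}w$. A vertex is *initial* if its label is $b_0$. A strategy is *initially optimal* if it is optimal from every initial vertex.

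Up to and including Section 4.2, we treat two settings at once. In the *unrestricted setting* there is no bound on any cardinality. In the *finite setting*, $C$, $B$ and all graphs and arenas are finite, in hypotheses and conclusions alike.

**Lemma 8.** *The structure $B$ suffices on ordinary arenas if and only if every labelled ordinary arena has an initially optimal positional strategy. The same holds for generalized arenas.*

*Proof.* If $\sigma$ is an optimal $B$-strategy in a labelled arena, then $v\mapsto\sigma(v,\beta(v))$ has the same conforming plays from initial vertices.

Conversely, given an arena $G$, form $G\times B$ with an edge $(v,b)\xrightarrow{c}(w,\delta(b,c))$ for each edge $v\xrightarrow{c}w$ and each $b$. Copy the moves from $G$ and label $(v,b)$ by $b$. Paths from $(v,b_0)$ correspond bijectively to paths from $v$. Hence an initially optimal positional strategy in $G\times B$ is an optimal $B$-strategy in $G$. ∎

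### 2.4 Degeneralization

A set of vertices is *independent* if no edge has both ends in it. In particular, its vertices carry no loops. We shall simulate generalized moves by ordinary ones on one independent set at a time. A counter splits any arena into finitely many such sets.

**Definition 9 (Degeneralization).** For a generalized arena $G$ and $k\in\{2,3\}$, the arena $G_k$ has vertex set $V\times\{1,\dots,k\}$. It has an edge $(v,i)\xrightarrow{c}(w,j)$ whenever $v\xrightarrow{c}w$ in $G$ and $j\ne i$. Each $m\in M(v)$ gives a move at $(v,i)$, also denoted $m$, consisting of all edges from $(v,i)$ that project into $m$. Labels are inherited from $G$.

For $k=2$ the counter alternates. For $k=3$ it is a cyclic counter that Player 1 turns by one step in either direction. Each *layer* $V\times\{i\}$ is independent.

A strategy $s$ of $G$ lifts to $G_k$ by ignoring the counter. The lift has value $\mathrm{val}(s,v)$ from $(v,i)$, and it is finite-state if $s$ is.

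## 3 Positional Strategies for Generalized Moves

In this section we assume that $B$ suffices for $\mathrm{val}$ on ordinary arenas, and prove that it suffices on generalized arenas. We first make a strategy positional on one independent set. We then apply this to the layers of a degeneralization and remove the counter.

### 3.1 Solving one layer

Let $G$ be a labelled generalized arena, $I$ an independent set, and $S$ a nonempty set of strategies. We build an ordinary arena in which each player makes some choices ahead of time. On entering $I$, Player 1 announces his answer to every move. On leaving $I$, Player 0 announces how she will play until the next visit.

A *reply* at $v\in I$ is a function $\tau$ with $\tau(m)\in m$ for all $m\in M(v)$.

For $s\in S$ and a finite path $h$ ending in $v\notin I$, let $s[h]$ be the function $g\mapsto s(hg)$ on the finite paths $g$ from $v$ that avoid $I$. We call $s[h]$ a *plan at $v$*, and write $P$ for the set of all plans. If $p=s[h]$ and $e$ is an edge from $v$ to $w\notin I$, then $g\mapsto p(eg)$ is the plan $s[he]$ at $w$. We denote it by $p[e]$.

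The ordinary arena $H$ is defined as follows.

- Player 0 owns the pairs $(v,\tau)$, where $v\in I$ and $\tau$ is a reply at $v$. For each $m\in M(v)$, writing $\tau(m)=(v,c,w)$, there is an edge $(v,\tau)\xrightarrow{c}p$ to every plan $p$ at $w$.
- Player 1 owns the plans. Let $p$ be a plan at $v$ and let $e=(v,c,w)\in p(v)$. If $w\notin I$, there is an edge $p\xrightarrow{c}p[e]$. If $w\in I$, there is an edge $p\xrightarrow{c}(w,\tau)$ for every reply $\tau$ at $w$.

In the first item, $w\notin I$ because $I$ is independent, so plans at $w$ exist. Thus every vertex has an outgoing edge. Sending $(v,\tau)$ and each plan at $v$ to $v$ projects paths of $H$ to paths of $G$ with the same colours. We label $H$ through this projection.

**Lemma 10.** *Let $G$, $I$ and $S$ be as above. In the finite setting, assume that $P$ is finite. There is a strategy $s'$, positional on $I$, such that*
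$$\mathrm{val}(s',v)\le\mathrm{val}(s,v)$$
*for all $s\in S$ and all initial $v\in I$. If $|S|=1$, the inequality holds for all initial $v$. In the finite setting, $s'$ is finite-state.*

*Proof.* In the finite setting $H$ is finite. So in either setting, Lemma 8 gives an initially optimal positional strategy $\hat\sigma$ in $H$.

*The value of $\hat\sigma$.* Let $s\in S$ and let $v$ be initial. If $v\in I$, let $x$ be any vertex $(v,\tau)$. Otherwise let $x=s[v]$. We claim that
$$\mathrm{val}(\hat\sigma,x)\le\mathrm{val}(s,v).\tag{1}$$

Consider the following strategy from $x$. After a path that has projection $h$ and ends in $(w,\tau')$, let $e=\tau'(s(h))$ and go to $s[he]$ with the colour of $e$. By induction on length, the projection $h$ of a conforming path conforms to $s$, and if the path ends in a plan, that plan is $s[h]$. This strategy therefore has value at most $\mathrm{val}(s,v)$. Since $x$ is initial, (1) follows.

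*Choosing moves on $I$.* Call an edge leaving $v\in I$ *used* if it is the projection of the edge that $\hat\sigma$ takes at some $(v,\tau)$.

Some move at $v$ consists entirely of used edges. Otherwise, choose an unused edge $\tau(m)\in m$ for each $m\in M(v)$. This defines a reply $\tau$, and every edge leaving $(v,\tau)$ projects to an unused edge. That includes the edge taken by $\hat\sigma$, a contradiction.

Fix such a move $m_v$ for each $v\in I$. For each used edge $e$ from $v$, fix a reply $\tau_e$ witnessing that it is used, and let $p_e$ be the plan to which $\hat\sigma$ goes from $(v,\tau_e)$. For an unused edge $e$ leaving $I$, let $p_e$ be any plan at its target.

*The strategy $s'$.* Fix $s_0\in S$. The strategy keeps a state in $I\cup P$. At a vertex $v\in I$ the state is $v$, and it plays $m_v$. At a vertex $v\notin I$ the state is a plan $p$ at $v$, and it plays $p(v)$. This plan is

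- $s_0[v]$, if the path has length zero;
- $p_e$, if the last edge $e$ came from $I$;
- $q[e]$, if the last edge was $e$ and the previous state was a plan $q$.

Then $s'$ is positional on $I$, and it is finite-state if $I\cup P$ is finite.

Let $e_0e_1\cdots$ be a play conforming to $s'$, through vertices $v_0,v_1,\dots$. Put $x_n=(v_n,\tau_{e_n})$ if $v_n\in I$, which is defined because $e_n\in m_{v_n}$ is used. Otherwise let $x_n$ be the current plan.

If $v_n\in I$, then $\hat\sigma$ goes from $x_n$ to $p_{e_n}=x_{n+1}$ with the colour of $e_n$. If $v_n\notin I$, then $e_n\in x_n(v_n)$, so Player 1 has an edge of that colour from $x_n$ to $x_{n+1}$. We obtain a play of $H$ from $x_0$ that conforms to $\hat\sigma$ and has the same colours.

Suppose $v_0$ is initial. If $v_0\in I$, then (1) bounds the value of this play by $\mathrm{val}(s,v_0)$ for every $s\in S$. If $v_0\notin I$, then $x_0=s_0[v_0]$, and (1) bounds it by $\mathrm{val}(s_0,v_0)$. ∎

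In the finite setting, the assumption on $P$ holds in two cases. If $V\setminus I$ is independent, a plan is just a move. If $S$ consists of one finite-state strategy, the plans are restrictions of finitely many functions. These are the only cases we need.

### 3.2 Removing the counter

We degeneralize twice. The counter with two values leaves at most two moves at each vertex. The counter with three values then gives three positional strategies, among which we take a majority.

**Theorem 11.** *In either setting, if $B$ suffices for $\mathrm{val}$ on ordinary arenas, then it suffices on generalized arenas.*

*Proof.* By Lemma 8, it is enough to find an initially optimal positional strategy in a labelled generalized arena $G$.

*Two layers.* Apply Lemma 10 to $G_2$, with $I$ the first layer and $S$ the set of all strategies. We obtain a strategy $s_1$, positional on the first layer, with
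$$\mathrm{val}(s_1,(v,1))\le\mathrm{val}(s,v)$$
for every initial $v$ and every strategy $s$ of $G$. On the first layer, delete all moves not chosen by $s_1$. Apply Lemma 10 to the remaining arena, with $I$ the second layer and $S=\{s_1\}$. In both applications the complement of $I$ is independent.

The result is positional on both layers. Write it as $(v,i)\mapsto\sigma_i(v)$. Let $t$ be the strategy of $G$ that uses $\sigma_1$ and $\sigma_2$ in alternate rounds, starting with $\sigma_1$. Its plays from $v$ are the projections of the conforming plays from $(v,1)$. Hence $t$ is initially optimal. In the finite setting it is also finite-state.

*Three layers.* Let $G'$ be $G$ with only the moves $\sigma_1(v)$ and $\sigma_2(v)$ at each vertex $v$. Then $t$ is a strategy of $G'$, and we lift it to $G'_3$.

Treat the three layers in turn. Each time, apply Lemma 10 with $S$ containing only the current strategy, and delete the moves on that layer which the new strategy does not choose. In the finite setting the current strategy stays finite-state. We end with a positional strategy $\rho$ of $G'_3$ such that
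$$\mathrm{val}(\rho,(v,i))\le\mathrm{val}(t,v)\qquad\text{for all initial $v$ and all $i$.}\tag{2}$$

*Majority.* Each vertex of $G'$ has at most two moves. So at least two of $\rho(v,1)$, $\rho(v,2)$ and $\rho(v,3)$ are the same move of $G'$. Let $\sigma(v)$ be that move.

Consider a play conforming to $\sigma$, through vertices $v_0,v_1,\dots$, with $v_0$ initial. For each $n$, at least two indices $i$ satisfy $\rho(v_n,i)=\sigma(v_n)$. We can therefore choose such indices $i_0,i_1,\dots$ successively with $i_{n+1}\ne i_n$. The vertices $(v_n,i_n)$ then carry a play of $G'_3$ that has the same colours and conforms to $\rho$. By (2), its value is at most $\mathrm{val}(t,v_0)$. Thus $\sigma$ is initially optimal. ∎

**Remark 12.** The first pass is needed when vertices have infinitely many moves. A direct pigeonhole argument would then require infinitely many layers, and we only know that finitely many applications of Lemma 10 preserve optimality.

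The proof also needs the memory to read only colours, so that it ignores the replies announced in $H$. Example 6 shows that Theorem 11 fails for memory that reads edges.

## 4 Neutral Letters

We now apply Theorem 11 twice. The first application well-orders the vertices of an arbitrary graph. The second solves the game obtained by contracting neutral edges. A ranking then combines the two into a strategy for the original game.

### 4.1 Good orderings

For a vertex $x$ of a graph $T$, let $\mathrm{val}_T(x)$ be the supremum of the values of the plays from $x$.

**Definition 13 (Good ordering).** An *ordering* of a labelled graph $T$ is a well-order on each fibre $\beta^{-1}(b)$. Vertices in different fibres are not compared. A *descending path* from $x_0$ is a sequence
$$x_0\ge y_0\xrightarrow{c_0}x_1\ge y_1\xrightarrow{c_1}x_2\ge\cdots .$$
The ordering is *good* if $\mathrm{val}(c_0c_1\cdots)\le\mathrm{val}_T(x_0)$ for every infinite descending path from an initial vertex $x_0$.

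The next proof uses Ohlmann's game on sets of vertices [Ohl23], with generalized moves in place of his neutral edges.

**Lemma 14.** *In either setting, if $B$ suffices for $\mathrm{val}$ on generalized arenas, then every labelled graph $T$ has a good ordering.*

*Proof.* Define a labelled generalized arena whose vertices are the nonempty subsets $U$ of the fibres of $T$. Each subset has the label of its elements. For $y\in U$ there is a move
$$m_{U,y}=\{(U,c,U')\mid y\xrightarrow{c}x'\text{ for some }x'\in U'\}.$$
The edges are the triples that occur in some move.

Let $x\in U$. From $U$, Player 0 can maintain an element of the current set, starting with $x$. She plays the move of that element, and then replaces the element by a successor witnessing the edge chosen by Player 1. The elements trace a play of $T$ from $x$ with the same colours. So this strategy has value at most $\mathrm{val}_T(x)$.

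Let $\sigma$ be an initially optimal positional strategy, given by Lemma 8. Then
$$\mathrm{val}(\sigma,U)\le\mathrm{val}_T(x)\qquad\text{for all initial $U$ and all $x\in U$.}\tag{3}$$
For each $U$, choose $\chi(U)\in U$ with $\sigma(U)=m_{U,\chi(U)}$. As in Zermelo's well-ordering proof, enumerate each fibre by transfinite recursion, taking as the next element $\chi$ of the set of remaining elements. In the resulting well-order, the sets $U_y=\{x\mid x\ge y\}$ satisfy $\chi(U_y)=y$.

Take an infinite descending path from an initial $x_0$. Since $y_n\xrightarrow{c_n}x_{n+1}$ and $x_{n+1}\in U_{y_{n+1}}$, the play
$$U_{y_0}\xrightarrow{c_0}U_{y_1}\xrightarrow{c_1}\cdots$$
conforms to $\sigma$. As $x_0\in U_{y_0}$, its value is at most $\mathrm{val}_T(x_0)$ by (3). ∎

### 4.2 Contracting neutral edges

Let $G$ be an arena over $C\cup\{\varepsilon\}$ with vertex set $V$. For a strategy $s$ and a vertex $v$, let $\mathrm{Exit}(s,v)$ consist of the triples $(v,c,w)$, with $c\in C$, such that some path from $v$ to $w$ conforms to $s$ and has its colour sequence in $\varepsilon^*c$. Let $Z$ be the set of vertices $v$ for which some $\mathrm{Exit}(s,v)$ is empty. These are the vertices from which Player 0 can keep the play neutral forever.

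The *contraction* $\bar G$ is a generalized arena over $C$. Its vertex set is $\bar V=V\cup\{\top\}$, where $\top$ is new, and all triples in $\bar V\times C\times\bar V$ are edges.

- At $v\in V\setminus Z$, the moves are the sets $\mathrm{Exit}(s,v)$, where $s$ ranges over all strategies.
- At $v\in Z\cup\{\top\}$, the moves are the singletons $\{(v,c,\top)\}$ for $c\in C$.

In the finite setting, $\bar G$ is finite.

**Theorem 15.** *In either setting, if $B$ suffices for $\mathrm{val}$ on ordinary arenas, then it suffices for $\mathrm{val}^\varepsilon$ on ordinary and on generalized arenas. In particular, the Neutral Letter Conjecture holds.*

*Proof.* Let $G$ be an arena over $C\cup\{\varepsilon\}$. By Theorem 11, $\bar G$ has an optimal $B$-strategy $\bar\sigma$.

*The value of the contraction.* We show that
$$\mathrm{val}(\bar\sigma,v)\le\mathrm{val}^\varepsilon(s,v)\tag{4}$$
for every $v\in V$ and every strategy $s$ of $G$.

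First, for each $u\in C^*$, some $y_u\in C^\omega$ attains $\inf_y\mathrm{val}(uy)$. To obtain it, take an optimal strategy in the ordinary arena where a path spelling $u$ leads to a vertex of Player 0 with a loop of every colour.

Now let Player 0 play in $\bar G$ from $v$ as follows. She maintains a path $h$ of $G$ from $v$ that conforms to $s$ and ends in the current vertex $x$. After deleting $\varepsilon$, the colours of $h$ form the word $u$ seen so far. While $x\notin Z$, she plays $\mathrm{Exit}(s_h,x)$, where $s_h$ is a strategy with $s_h(g)=s(hg)$ for paths $g$ from $x$. She then extends $h$ by a path witnessing the edge chosen by Player 1. If she reaches $Z$, she spells $y_u$ from then on.

A play that avoids $Z$ has the value of a play of $G$ conforming to $s$. A play that reaches $Z$ has value $\inf_y\mathrm{val}(uy)$. By Definition 5, this is at most the value of any play extending $h$, and some such play conforms to $s$. Optimality of $\bar\sigma$ gives (4).

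*The ranking.* Let $T$ be the graph on $\bar V\times B$, labelled by the second component, with edges
$$(v,b)\xrightarrow{c}(w,\delta(b,c))\qquad\text{for }(v,c,w)\in\bar\sigma(v,b).$$
Then $\mathrm{val}_T(v,b_0)=\mathrm{val}(\bar\sigma,v)$. By Theorem 11 and Lemma 14, we can fix a good ordering of $T$.

For each $(x,b)\in V\times B$, choose a strategy $s_{x,b}$ of $G$ such that
$$\mathrm{Exit}(s_{x,b},x)\subseteq\bar\sigma(x,b).$$
For $x\notin Z$ we can have equality, and for $x\in Z$ we can make the left side empty.

Say that $(x,b)$ *covers* $v\in V$ if some path from $x$ to $v$ has only $\varepsilon$-edges and conforms to $s_{x,b}$. The path of length zero shows that $(v,b)$ covers $v$. Let $r(v,b)$ be the least pair $(x,b)$ covering $v$, and fix a path $g$ witnessing this. Define
$$\sigma(v,b)=s_{x,b}(g).$$
This is a $B$-strategy of $G$, and $r(v,b)\le(v,b)$ for all $v$ and $b$.

*Optimality.* Let $v_0\xrightarrow{c_0}v_1\xrightarrow{c_1}\cdots$ conform to $\sigma$, with memory states $b_0,b_1,\dots$. Put $r_n=r(v_n,b_n)$. Fix $n$, write $r_n=(x,b_n)$, and let $g$ be the witnessing path. Extending $g$ by the edge $v_n\xrightarrow{c_n}v_{n+1}$ gives a path conforming to $s_{x,b_n}$. There are two cases.

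- If $c_n=\varepsilon$, then $b_{n+1}=b_n$ and $r_n$ covers $v_{n+1}$. Hence $r_n\ge r_{n+1}$.
- If $c_n\in C$, then $(x,c_n,v_{n+1})\in\mathrm{Exit}(s_{x,b_n},x)$. Hence $r_n\xrightarrow{c_n}(v_{n+1},b_{n+1})\ge r_{n+1}$ in $T$.

Also $(v_0,b_0)\ge r_0$. So the word $u$ obtained from $c_0c_1\cdots$ by deleting $\varepsilon$ labels a descending path from $(v_0,b_0)$.

If $u$ is infinite, goodness gives $\mathrm{val}(u)\le\mathrm{val}_T(v_0,b_0)$. If $u$ is finite, extend the descending path by any play of $T$. Goodness then gives the same bound on $\mathrm{val}(uy)$ for some $y$. In both cases,
$$\mathrm{val}^\varepsilon(c_0c_1\cdots)\le\mathrm{val}_T(v_0,b_0)=\mathrm{val}(\bar\sigma,v_0).$$
By (4), $\sigma$ is optimal. ∎

**Corollary 16.** *In either setting, a memory structure of a given size suffices for $\mathrm{val}$ on ordinary arenas if and only if one of that size suffices for $\mathrm{val}^\varepsilon$. This holds even if the latter may change state on $\varepsilon$.*

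*Proof.* One direction is Theorem 15. For the other, restrict the structure to $C$ and consider arenas without $\varepsilon$-edges. ∎

### 4.3 Characterization by rankings

From here on we work in the unrestricted setting. As in [CGK13], a ranking assigns a rank to each pair of a vertex and a memory state.

**Definition 17 (Ranking).** A *ranking domain* is a labelled graph $R$ with an ordering that is *monotone*: $x\ge y\xrightarrow{c}y'\ge x'$ implies $x\xrightarrow{c}x'$.

A *ranking* of a graph $T=(V,E)$ in $R$ is a map $r:V\times B\to R$ such that $r(v,b)$ has label $b$ and
$$r(v,b)\xrightarrow{c}r(w,\delta(b,c))$$
for every edge $v\xrightarrow{c}w$ and every $b$. It is *exact* if $\mathrm{val}_R(r(v,b_0))=\mathrm{val}_T(v)$ for all $v$. The domain $R$ is *$\kappa$-universal* if every graph with fewer than $\kappa$ vertices has an exact ranking in $R$.

For $|B|=1$, these are the well-ordered monotone universal graphs of [Ohl23]. The following theorem is proved in Appendix A.

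**Theorem 18.** *A memory structure suffices for a valuation on ordinary arenas if and only if there is a $\kappa$-universal ranking domain for every cardinal $\kappa$.*

Closure results that were proved with a neutral letter now hold without one. For example, let $W_0\subseteq C_0^\omega$ and $W_1\subseteq C_1^\omega$ be objectives over disjoint sets of colours. Assume they are *prefix-independent*, that is, unaffected by adding or removing a finite prefix. Their *lexicographic product* $W_0\rtimes W_1$ judges a word by whether its $C_1$-subword lies in $W_1$ if that subword is infinite, and by whether its $C_0$-subword lies in $W_0$ otherwise.

**Corollary 19.** *If $W_0$ and $W_1$ are nonempty, prefix-independent and positional, then $W_0\rtimes W_1$ is positional.*

*Proof.* Ohlmann showed that for nonempty prefix-independent objectives, positionality of $W_0^\varepsilon$ and $W_1^\varepsilon$ implies that of $(W_0\rtimes W_1)^\varepsilon$ [Ohl23, Theorems 3.1 and 5.2]; see also [COSW26, Section 2]. Theorem 15 supplies the hypothesis. Restricting to arenas without $\varepsilon$-edges gives the claim. ∎

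## 5 Conclusions

We have shown that adding a neutral letter preserves positionality, and more generally the sufficiency of any memory structure that reads colours. Neutral edges amount to generalized moves. These can be simulated by ordinary moves with a counter, and the counter can be removed by majority. It follows that every positional valuation has well-ordered monotone universal graphs.

Two questions remain. (1) Does the result hold when both hypothesis and conclusion are restricted to countable arenas, or to finitely branching ones? Our auxiliary arenas can leave these classes. (2) For which objectives is memory that reads edges also unaffected by a neutral letter? Example 6 shows that some restriction is necessary.

## A Proof of Theorem 18 (characterization by rankings)

### A.1 Soundness

This direction is known [Ohl23, CO25a]. We include the argument in our notation.

**Lemma 20.** *If there is a $\kappa$-universal ranking domain for every $\kappa$, then $B$ suffices on ordinary arenas.*

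*Proof.* Given an arena, let $T$ be the graph of all pairs $(s,h)$, where $s$ is a strategy and $h$ is a finite path conforming to $s$. It has an edge $(s,h)\xrightarrow{c}(s,he)$ for each $e\in s(h)$ of colour $c$. Then $\mathrm{val}_T((s,v))=\mathrm{val}(s,v)$. Let $r$ be an exact ranking of $T$ in some ranking domain $R$.

For each $(v,b)$, consider the pairs $(s,h)$ such that $h$ ends in $v$ and its colours lead from $b_0$ to $b$. If there is none, define $\sigma(v,b)$ arbitrarily. Otherwise choose one minimizing $r((s,h),b)$, call this minimum $\bar r(v,b)$, and set $\sigma(v,b)=s(h)$.

Let $e_0e_1\cdots$ be a play conforming to $\sigma$, with vertices $v_n$, colours $c_n$ and memory states $b_n$. The rank $\bar r(v_0,b_0)$ is defined. If $(s,h)$ was chosen for $(v_n,b_n)$, then $(s,he_n)$ is a candidate for $(v_{n+1},b_{n+1})$. So the next rank is defined too, and
$$\bar r(v_n,b_n)\xrightarrow{c_n}r((s,he_n),b_{n+1})\ge\bar r(v_{n+1},b_{n+1}).$$

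For every strategy $t$ we have $r((t,v_0),b_0)\ge\bar r(v_0,b_0)$. By monotonicity, $c_0c_1\cdots$ labels a play of $R$ from $r((t,v_0),b_0)$. By exactness, its value is at most $\mathrm{val}(t,v_0)$. Hence $\sigma$ is optimal. ∎

### A.2 Completeness

**Lemma 21.** *If $B$ suffices on ordinary arenas, then there is a $\kappa$-universal ranking domain for every $\kappa$.*

*Proof.* We may assume that $\kappa$ is infinite. Up to isomorphism, the graphs $F$ with fewer than $\kappa$ vertices form a set. Let $T$ be the disjoint union of the labelled products $F\times B$, defined as in Lemma 8. By Theorem 11 and Lemma 14, $T$ has a good ordering.

Let $R$ have the same vertices, labels and ordering as $T$. Give it an edge $x\xrightarrow{c}x'$ whenever $x\ge y\xrightarrow{c}y'\ge x'$ in $T$ for some $y,y'$. Then $R$ is a ranking domain containing $T$.

Every play of $R$ yields a descending path of $T$ with the same start and the same colours. Goodness gives $\mathrm{val}_R(x)\le\mathrm{val}_T(x)$ for initial $x$. The reverse inequality holds because $R$ contains $T$. Thus the inclusion of $F\times B$ in $R$ is an exact ranking of $F$. ∎
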